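\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hc}{\dot H^{s_c}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\title[Scattering for the energy-supercritical cubic wave equation]
{A Short Proof of Conditional Scattering for the Defocusing
Energy-Supercritical Cubic Wave Equation}
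\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bulut: in dimensions $d\geq 6$, a solution
of $u_{tt}-\Delta u+u^3=0$ that stays bounded in the critical Sobolev space is
global, scatters, and obeys a spacetime estimate depending only on that bound.
No symmetry is assumed. The proof uses no profile decomposition, stability
theory or minimal blow-up solution. A weak limit reduces the theorem to the
statement that a bounded solution with no free component at $t=\pm\infty$ is
zero, and we prove this statement directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of the defocusing cubic wave equation
in dimensions $d\geq 6$,
\begin{align*}
\textrm{(NLW)}\quad\left\lbrace
\begin{array}{rl}
u_{tt}-\Delta u+u^3&=0,\\
(u,u_t)|_{t=0}&=(u_0,u_1)\in\cH:=\Hc\times\dot H^{s_c-1}(\R^d),
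\end{array}\right.
\end{align*}
where $s_c=\frac{d-2}{2}$. The scaling $u\mapsto\lambda u(\lambda t,\lambda x)$
preserves both the equation and the Hilbert norm of $\vec u=(u,u_t)$ in $\cH$.
The \emph{energy}
\begin{align*}
E=\int_{\R^d}e(t,x)\,dx,\qquad
e=\tfrac12u_t^2+\tfrac12|\nabla u|^2+\tfrac14u^4,
\end{align*}
has regularity $1<s_c$, so the problem is \emph{energy-supercritical}. Data in
$\cH$ may have infinite energy.

Write $\cW(t)(f,g)=\cos(t|\nabla|)f+|\nabla|^{-1}\sin(t|\nabla|)g$. A
\emph{solution} on an interval $I$ is a function $u$ with $\vec u\in C(J;\cH)$
and $u\in L^{d+1}(J\times\R^d)$ for all compact $J\subset I$, such that
\begin{align}\label{duhamel}
u(t)=\cW(t-t_0)\vec u(t_0)
-\int_{t_0}^t\frac{\sin((t-s)|\nabla|)}{|\nabla|}u(s)^3\,ds
\end{align}
for $t,t_0\in I$. The interval is \emph{maximal} if $u$ has no extension to a
larger one. Our purpose is to give a simple proof of the following result.

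\begin{theorem}[Bulut \cite{Bulut}]\label{main}
Let $d\geq6$, and let $u$ be a solution of (NLW) on a maximal interval $I$ with
\begin{align*}
\sup_{t\in I}\norm{\vec u(t)}_{\cH}\leq A<\infty.
\end{align*}
Then $I=\R$ and $\norm{u}_{L^{d+1}(\R\times\R^d)}\leq C(d,A)$. Moreover, there
are unique $(u_0^\pm,u_1^\pm)\in\cH$ such that
\begin{align*}
\lim_{t\to\pm\infty}\norm{\vec u(t)-
\big(\cW(t)(u_0^\pm,u_1^\pm),\partial_t\cW(t)(u_0^\pm,u_1^\pm)\big)}_{\cH}=0.
\end{align*}
\end{theorem}

For supercritical wave equations, results of this type begin with the radial
three-dimensional theorem of Kenig and Merle \cite{KM}. Killip and Visan treated
nonradial solutions in three dimensions \cite{KV3d} and radial solutions in all
dimensions $d\geq 3$ \cite{KVrad}, for certain powers. Bulut later settled the
cubic equation for $d=5$ as well \cite{Bulut5}. For large odd powers some
hypothesis is necessary, since Shao, Wei and Zhang \cite{SWZ} have constructed
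real-valued solutions that blow up in dimensions $d\geq4$.

The proof in \cite{Bulut}, the only one we know of, uses concentration
compactness. A profile decomposition and a stability theorem produce a minimal
blow-up solution whose orbit is precompact modulo symmetries. A further
reduction leaves three scenarios: finite time blow-up, a soliton, and a
frequency cascade. Each is then excluded by its own argument.

Our observation is that precompactness can be dispensed with. We retain just one
of its consequences, namely that the free part of the Duhamel formula tends
weakly to zero in both time directions. Solutions with this property are easy
to produce, by the pigeonhole principle and one weak limit. They also form a
weakly compact class, and this is enough to show that they vanish. Besides
elementary harmonic analysis, we quote only the dispersive estimate, the
original Strichartz inequality, and the fractional product rule. As in
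\cite{Bulut}, the constant $C(d,A)$ is obtained by contradiction and is not
explicit.

Several ingredients come from earlier work. The subdivision of the time
interval in Section \ref{s:existence} is due to Bourgain \cite{Bourgain}, and
the choice of a subinterval on which two free waves are small is taken from Tao
\cite{TaoRadial}. The reduced Duhamel formula appears in \cite{TVZ,TaoAttractor},
and the term ``non-radiating'' is borrowed from \cite{TaoAttractor}. The double
Duhamel argument originates in \cite{CKSTT}. The plan of preceding it with a
Gronwall argument for the low frequencies is that of Killip and Visan
\cite{KVfoc,KVnls}; it was carried out for (NLW) in \cite{Bulut} and combined
there with the Morawetz estimate. Sections \ref{s:decay} and \ref{s:small}
adapt this plan to solutions without compactness, and reach the energy space
with one double Duhamel estimate instead of an iteration. Section
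\ref{s:cascade} uses the fact that a fixed function in a critical space
disappears under rescaling, as in Escauriaza, Seregin and \v Sver\'ak
\cite{ESS}. Weak limits of bounded solutions are also studied by Duyckaerts,
Kenig and Merle \cite{DKM}, who use profile decompositions to arrive at
precompact orbits.

\subsection*{Organization of the paper}
Section \ref{s:prelim} collects the tools. In Section \ref{s:overview} we
define non-radiating solutions and derive Theorem \ref{main} from an existence
theorem and a rigidity theorem for them. Section \ref{s:local} contains the
local theory and Section \ref{s:existence} the existence theorem. The rigidity
theorem occupies Sections \ref{s:speed}--\ref{s:cascade}.

\section{Preliminaries}\label{s:prelim}

We write $\norm{\cdot}_r$ for the norm of $L^r(\R^d)$ and $r'$ for the dual
exponent. Implicit constants may depend on $d$ and on fixed exponents; other
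dependence is shown by a subscript. The letters $L,M,N$ denote numbers in
$2^{\mathbb Z}$. The Littlewood--Paley operators $P_{\leq N}$ have smooth radial
symbols, equal to $1$ for $|\xi|\leq N$ and to $0$ for $|\xi|\geq 2N$. We put
$P_N=P_{\leq N}-P_{\leq N/2}$, $P_{>N}=1-P_{\leq N}$ and $f_N=P_Nf$.

We use the Bernstein inequalities and the embeddings
$\dot H^{s_c-j}\subset L^{d/(1+j)}$, $j=0,1,2$, without comment. In particular,
\begin{align*}
\norm{f}_B:=\sup_N N^{-1}\norm{f_N}_\infty\lesssim\norm{f}_{\Hc}.
\end{align*}
By Rellich's theorem, weak convergence in $\Hc$ implies strong convergence in
$L^4_\loc$, and weak convergence in $\dot H^{s_c-1}$ implies strong convergence
in $L^2_\loc$. Throughout,
\begin{align*}
p=\tfrac{2(d+1)}{d-1},\qquad \sigma=s_c-\tfrac12,\qquad
r_0=\tfrac{2d}{d+4},\qquad \mu(r)=(d-1)\big(\tfrac1r-\tfrac12\big).
\end{align*}
Note that $\mu(r_0)=\frac{2(d-1)}{d}>1$. We quote three standard estimates.

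\begin{proposition}[Dispersive estimate, see \cite{GV}]
If $1\leq r\leq2$ and $\hat f$ is supported in $\{N/2\leq|\xi|\leq2N\}$, then
\begin{align}\label{dispersive}
\norm{e^{it|\nabla|}f}_{r'}\lesssim N^{\frac{2d}r-d}(1+N|t|)^{-\mu(r)}\norm{f}_r.
\end{align}
\end{proposition}

\begin{proposition}[Strichartz inequality \cite{Strichartz,GV}]
Let $J$ be an interval containing $t_0$, and let $w$ be the solution of
$w_{tt}-\Delta w=G$ on $J$ given by the Duhamel formula. Then
\begin{align}\label{strichartz}
\norm{w}_{L^p(J\times\R^d)}+\norm{\vec w}_{C(J;\dot H^{1/2}\times\dot H^{-1/2})}
\lesssim\norm{\vec w(t_0)}_{\dot H^{1/2}\times\dot H^{-1/2}}
+\norm{G}_{L^{p'}(J\times\R^d)}.
\end{align}
\end{proposition}

\begin{proposition}[Product rule, see \cite{GO}]\label{product}
If $s>0$, all exponents lie in $(1,\infty)$, and
$\frac1r=\frac1{r_1}+\frac1{r_2}=\frac1{r_3}+\frac1{r_4}$, then
\begin{align*}
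\norm{|\nabla|^s(fg)}_r\lesssim\norm{|\nabla|^sf}_{r_1}\norm{g}_{r_2}
+\norm{f}_{r_3}\norm{|\nabla|^sg}_{r_4}.
\end{align*}
\end{proposition}

The next lemma consists of two cases of the refined Sobolev inequality of
\cite{GMO}. We recall the proof, by the method of Hedberg \cite{Hedberg}.

\begin{lemma}
For $f\in\Hc$,
\begin{align}\label{refined}
\norm{f}_d^d\lesssim\norm{f}_{\Hc}^2\norm{f}_B^{d-2},\qquad
\norm{f}_{d+1}^{d+1}\lesssim\norm{|\nabla|^\sigma f}_p^p\,\norm{f}_B^{d+1-p}.
\end{align}
\end{lemma}

\begin{proof}
Let $s>0$ and let $\mathcal M$ be the Hardy--Littlewood maximal operator. Summing
$|f_N|\lesssim\min\{N\norm{f}_B,\,N^{-s}\mathcal M(|\nabla|^sf)\}$ over $N$ gives
$|f|^{1+s}\lesssim\norm{f}_B^s\,\mathcal M(|\nabla|^sf)$ almost everywhere. Take
the $L^2$ norm with $s=s_c$, and the $L^p$ norm with $s=\sigma$. Since
$2(1+s_c)=d$ and $p(1+\sigma)=d+1$, the maximal theorem gives \eqref{refined}.
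\end{proof}

\begin{lemma}\label{cube}
Let $\norm{f}_{\Hc}\leq A$, $f_\lo=P_{\leq N/16}f$ and $f_\hi=f-f_\lo$. Then
$P_N(f^3)=P_N(G_1+G_2)$, where
\begin{align*}
|G_1|\lesssim|f_\hi|^3,\qquad
\norm{G_2}_{r_0}\lesssim AN^{-s_c}\norm{f_\lo}_d^2.
\end{align*}
Moreover, $\norm{P_N(f^3)}_{r_0}\lesssim A^3N^{-s_c}$.
\end{lemma}

\begin{proof}
The Fourier transform of $f_\lo^3$ is supported in $|\xi|\leq 3N/8$, so
$P_N(f_\lo^3)=0$. Let $G_1$ and $G_2$ be the restrictions of $f^3-f_\lo^3$ to
$\{|f_\hi|\geq|f_\lo|\}$ and to its complement. Then $|G_1|\leq7|f_\hi|^3$ and
$|G_2|\leq7|f_\hi||f_\lo|^2$. Both norm estimates follow from H\"older's
inequality with $\frac1{r_0}=\frac12+\frac2d$, since
$\norm{f_\hi}_2\lesssim AN^{-s_c}$ and
$\norm{f_\hi}_d+\norm{f_\lo}_d\lesssim A$.
\end{proof}

\section{Overview of the proof of Theorem \ref{main}}\label{s:overview}

\subsection{Non-radiating solutions}
Given a solution $u$, put
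\begin{align*}
z(t)=u(t)+i|\nabla|^{-1}u_t(t),\qquad h(t)=e^{it|\nabla|}z(t).
\end{align*}
Then $\norm{h(t)}_{\Hc}=\norm{\vec u(t)}_{\cH}$, and $h(t)$ encodes the data at
time $0$ of the free wave that agrees with $\vec u$ at time $t$. The Duhamel
formula becomes
\begin{align}\label{heq}
h(t_2)-h(t_1)=-i\int_{t_1}^{t_2}e^{is|\nabla|}|\nabla|^{-1}u(s)^3\,ds.
\end{align}
We understand \eqref{heq} as an identity tested against
$\cS_0=\{\phi:\hat\phi\in C_c^\infty(\R^d\setminus\{0\})\}$, which is dense in
the dual of $\Hc$.

\begin{definition}
The class $\cK_A$ of \emph{non-radiating solutions} consists of the functions
$u(t)=\re\big(e^{-it|\nabla|}h(t)\big)$, where $h:\R\to\Hc$ is weakly
continuous, satisfies \eqref{heq} and $\sup_t\norm{h(t)}_{\Hc}\leq A$, and
\begin{align*}
h(t)\rightharpoonup0\quad\text{in }\Hc\text{ as }t\to\pm\infty.
\end{align*}
\end{definition}

These are weak solutions: we require neither strong continuity nor a local
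$L^{d+1}_{t,x}$ bound. Differentiating \eqref{heq} shows that
$z=e^{-it|\nabla|}h$ equals $u+i|\nabla|^{-1}u_t$, and that
$u_{tt}-\Delta u+u^3=0$ in distributions. The class $\cK_A$ is invariant under
scaling and spacetime translations. By \eqref{heq}, its elements satisfy the
reduced Duhamel formulas
\begin{align}\label{reduced}
z_N(t)=\lim_{T\to\pm\infty}
i\int_t^Te^{i(s-t)|\nabla|}|\nabla|^{-1}P_N(u(s)^3)\,ds
\qquad\text{weakly in }L^2.
\end{align}

\subsection{Existence and rigidity}
The proof has two halves.

\begin{theorem}[Existence]\label{existence}
Suppose that $u_n$ are solutions on compact intervals $I_n$ with
$\sup_{I_n}\norm{\vec u_n}_{\cH}\leq A$ and
$\norm{u_n}_{L^{d+1}(I_n\times\R^d)}\to\infty$. Then $\cK_A\neq\{0\}$.
\end{theorem}

\begin{theorem}[Rigidity]\label{rigidity}
$\cK_A=\{0\}$ for every $A>0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By these two theorems, the $L^{d+1}_{t,x}$ norms of all solutions on compact
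intervals with $\sup\norm{\vec u}_{\cH}\leq A$ are bounded by a constant
$C(d,A)$. Exhausting $I$ by compact intervals, we obtain
$\norm{u}_{L^{d+1}(I\times\R^d)}\leq C(d,A)$. The remaining assertions follow
from Proposition \ref{local}(iii) below.
\end{proof}

To prove Theorem \ref{rigidity}, we first assume that the low frequencies of
$u$ are small in the norm $B$. Then $u$ has additional decay (Section
\ref{s:decay}). Its energy is therefore finite and is controlled by a time
average of the potential energy, which the Morawetz estimate forces to vanish
(Section \ref{s:small}). The smallness assumption is removed in Section
\ref{s:cascade}: a nonzero element of $\cK_A$ would have to concentrate at
larger and larger scales inside a cone, and finite speed of propagation forbids
this.

\section{The local theory}\label{s:local}

For an interval $J$, set
\begin{align*}
\norm{u}_{S(J)}=\norm{u}_{L^{d+1}(J\times\R^d)},\qquad
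\norm{u}_{W(J)}=\norm{|\nabla|^\sigma u}_{L^p(J\times\R^d)},
\end{align*}
and $\norm{u}_{X(J)}=\norm{u}_{S(J)}+\norm{u}_{W(J)}$. These norms are scale
invariant. Integrating \eqref{refined} in time gives
\begin{align}\label{SW}
\norm{u}_{S(J)}^{d+1}\lesssim\norm{u}_{W(J)}^p\,\sup_{t\in J}\norm{u(t)}_B^{d+1-p}.
\end{align}
If $w_{tt}-\Delta w=G$, then \eqref{strichartz} for $|\nabla|^\sigma w$,
followed by \eqref{SW}, yields
\begin{align}\label{linear}
\norm{w}_{X(J)}+\norm{\vec w}_{C(J;\cH)}\lesssim\norm{\vec w(t_0)}_{\cH}
+\norm{|\nabla|^\sigma G}_{L^{p'}(J\times\R^d)}.
\end{align}
Since $\frac1{p'}=\frac12+\frac1{d+1}=\frac1p+\frac2{d+1}$, two applications of
Proposition \ref{product} give
\begin{align}\label{trilinear}
\norm{|\nabla|^\sigma(f_1f_2f_3)}_{L^{p'}(J\times\R^d)}
\lesssim\sum_{j=1}^3\norm{f_j}_{W(J)}\prod_{k\neq j}\norm{f_k}_{S(J)}.
\end{align}

\begin{proposition}\label{local}
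There is $\delta=\delta(d)>0$ such that the following hold.
\begin{enumerate}
\item[(i)] Any data in $\cH$ at time $t_0$ give rise to a solution $v\in X(J)$
on some open interval $J\ni t_0$.
\item[(ii)] If $u$ is a solution on a compact interval $J$ with
$\sup_J\norm{\vec u}_{\cH}\leq A$ and $\norm{u}_{S(J)}\leq\delta$, then
$\norm{u}_{W(J)}+\norm{|\nabla|^\sigma(u^3)}_{L^{p'}(J\times\R^d)}\lesssim A$.
\item[(iii)] If $u$ is a solution on a maximal interval $I$ with
$\sup_I\norm{\vec u}_{\cH}<\infty$ and $\norm{u}_{S(I)}<\infty$, then $I=\R$ and
$u$ scatters as in Theorem \ref{main}.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Given a small $\epsilon>0$, choose $J$ so that the free evolution of the
data has $X(J)$ norm at most $\epsilon$. By \eqref{linear} and
\eqref{trilinear}, the right side of \eqref{duhamel} is a contraction on the
ball of radius $2\epsilon$ in $X(J)$, and its fixed point has
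$\vec v\in C(J;\cH)$.

(ii) We first check that $\norm{u}_{W(J)}$ is finite. By compactness of $J$, it
suffices to show that near each $t_0\in J$ the function $u$ agrees with the
solution $v$ from (i) with data $\vec u(t_0)$. The difference $w=u-v$ has zero
data at $t_0$ and solves $w_{tt}-\Delta w=-Vw$, where $V=u^2+uv+v^2$. Let $J'$
be a short neighborhood of $t_0$ in $J$, and let
$\Gamma=\{(t,x):t\in J',\ |x|<R-|t-t_0|\}$. The kernel of
$|\nabla|^{-1}\sin(t|\nabla|)$ is supported in $|x|\leq|t|$, so on $\Gamma$ we
may replace the source $Vw$ by $1_\Gamma Vw$. Then \eqref{strichartz} gives
\begin{align*}
\norm{w}_{L^p(\Gamma)}\lesssim
\big(\norm{u}_{S(J')}^2+\norm{v}_{S(J')}^2\big)\norm{w}_{L^p(\Gamma)}.
\end{align*}
The left side is finite because $p\leq d+1$ and $\Gamma$ is bounded. Thus $w=0$
on $\Gamma$ when $J'$ is short enough, independently of $R$, as required.

Now \eqref{linear} and \eqref{trilinear} give
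$\norm{u}_{W(J)}\lesssim A+\delta^2\norm{u}_{W(J)}$. For small $\delta$ this and
\eqref{trilinear} prove (ii).

(iii) Divide $I$ into finitely many intervals on which the $S$ norm is at most
$\delta$. By (ii), $|\nabla|^\sigma(u^3)\in L^{p'}(I\times\R^d)$. By
\eqref{linear},
\begin{align*}
\norm{h(t_2)-h(t_1)}_{\Hc}\lesssim
\norm{|\nabla|^\sigma(u^3)}_{L^{p'}([t_1,t_2]\times\R^d)},
\end{align*}
so $h$ has strong limits at both ends of $I$. At a finite endpoint (i) would
extend $u$. Hence $I=\R$. The scattering statement says exactly that
$h(t)\to u_0^\pm+i|\nabla|^{-1}u_1^\pm$ in $\Hc$, which proves both the
existence and the uniqueness of $(u_0^\pm,u_1^\pm)$.
\end{proof}

\section{Existence of a non-radiating solution}\label{s:existence}

The following lemma is the only compactness result we need. Taking $I_n=\R$, it
shows in particular that every sequence in $\cK_A$ has a subsequential limit in
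$\cK_A$.

\begin{lemma}\label{compact}
Let $I_n$ be closed intervals. Let $h_n:\R\to\Hc$ be weakly continuous with
$\sup_t\norm{h_n(t)}_{\Hc}\leq A$, put $u_n=\re(e^{-it|\nabla|}h_n)$, and suppose
that $h_n$ satisfies \eqref{heq} with $1_{I_n}(s)u_n(s)^3$ in place of $u(s)^3$.
Then the weak limits $h_n(\pm\infty)$ exist. If
$h_n(\pm\infty)\rightharpoonup0$ as $n\to\infty$ for both signs, then there is
$u\in\cK_A$ such that, along a subsequence,
\begin{align*}
P_Nu_n(t,x)\to P_Nu(t,x)\qquad\text{for all }N,\ t,\ x.
\end{align*}
\end{lemma}

\begin{proof}
Let $\phi\in\cS_0$. Only finitely many $P_N\phi$ are nonzero, so Lemma
\ref{cube} and \eqref{dispersive} give
\begin{align}\label{tail}
\big|\langle e^{is|\nabla|}|\nabla|^{-1}u_n(s)^3,\phi\rangle\big|
\lesssim_{A,\phi}(1+|s|)^{-\mu(r_0)}.
\end{align}
The right side is integrable. Hence the functions $\langle h_n(t),\phi\rangle$
extend to $[-\infty,\infty]$ and are equicontinuous there. Apply the
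Arzel\`a--Ascoli theorem to a countable family of $\phi$ that is dense in the
dual of $\Hc$. We obtain a subsequence and a weakly continuous
$h:[-\infty,\infty]\to\Hc$ with $h_n(t)\rightharpoonup h(t)$ for every $t$. In
particular $\norm{h(t)}_{\Hc}\leq A$ and $h(\pm\infty)=0$.

Put $u=\re(e^{-it|\nabla|}h)$. Then $u_n(s)\rightharpoonup u(s)$ in $\Hc$ for
each $s$, which gives the stated pointwise convergence. By Rellich's theorem and
the uniform $L^d$ bound, $u_n(s)^3\rightharpoonup u(s)^3$ in $L^{d/3}$. If
$s\notin I_n$ for infinitely many $n$, then $h_n(s)$ equals $h_n(+\infty)$ or
$h_n(-\infty)$ for those $n$, and so $u(s)=0$. Thus
$1_{I_n}(s)u_n(s)^3\rightharpoonup u(s)^3$ for every $s$. Dominated convergence,
justified by \eqref{tail}, shows that $h$ satisfies \eqref{heq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $v_n^-$ and $v_n^+$ be the free waves having the same Cauchy data as $u_n$
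at the left and right endpoints of $I_n$. By \eqref{linear},
$\norm{v_n^\pm}_{S(\R)}\lesssim A$. The interval $I_n$ contains $m_n\to\infty$
nonoverlapping compact intervals on each of which $u_n$ has $S$ norm $\delta$.
By the pigeonhole principle, one of them, $J_n$, satisfies
\begin{align}\label{pigeon}
\norm{u_n}_{S(J_n)}=\delta,\qquad
\norm{v_n^-}_{S(J_n)}^{d+1}+\norm{v_n^+}_{S(J_n)}^{d+1}
\lesssim A^{d+1}/m_n\to0.
\end{align}

We next find a point of concentration in $J_n\times\R^d$. Bernstein's
inequality gives $\norm{P_{\leq L}u_n}_{S(J_n)}\lesssim A(L|J_n|)^{1/(d+1)}$. We
can therefore choose $L_n$ with $L_n|J_n|\gtrsim_A1$ and
$\norm{P_{>L_n}u_n}_{S(J_n)}\geq\delta/2$. Since
$\norm{P_{>L_n}u_n}_{W(J_n)}\lesssim A$ by Proposition \ref{local}(ii), the
inequality \eqref{SW} shows that
$\sup_{t\in J_n}\norm{P_{>L_n}u_n(t)}_B\gtrsim_A1$. Hence there are
$N_n\geq L_n$, $t_n\in J_n$ and $x_n\in\R^d$ with
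$|P_{N_n}u_n(t_n,x_n)|\gtrsim_AN_n$.

Translate and rescale so that $t_n=0$, $x_n=0$ and $N_n=1$. This preserves
\eqref{pigeon}, and now
\begin{align}\label{bubble}
|P_1u_n(0,0)|\gtrsim_A1,\qquad 0\in J_n,\qquad |J_n|\gtrsim_A1.
\end{align}
After passing to a subsequence, all $J_n$ contain a fixed open interval
$J\neq\emptyset$.

Define $h_n=e^{it|\nabla|}(u_n+i|\nabla|^{-1}\partial_tu_n)$ on $I_n$, and extend
it continuously to $\R$ by constants, so that
$v_n^\pm=\re\big(e^{-it|\nabla|}h_n(\pm\infty)\big)$. Along a further
subsequence, $h_n(\pm\infty)\rightharpoonup h^\pm$. Then $v_n^\pm$ converges in
distributions to the free wave $\re(e^{-it|\nabla|}h^\pm)$. By \eqref{pigeon}
this wave vanishes on $J\times\R^d$, so its Cauchy data vanish and $h^\pm=0$.
Lemma \ref{compact} now gives a limit $u\in\cK_A$, and $P_1u(0,0)\neq0$ by
\eqref{bubble}.
\end{proof}

\section{Finite speed of propagation}\label{s:speed}

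Let $u\in\cK_A$. The functions $\nabla^2u$, $\nabla u_t$, $u^3$ and
$u_{tt}=\Delta u-u^3$ belong to $L^\infty_tL^{d/3}_x$. As $d\geq6$, it follows
that $u\in H^2_\loc\cap L^6_\loc(\R^{1+d})$. Also, by Rellich's theorem,
$t\mapsto(u,\nabla u,u_t)(t)$ is continuous into
$L^4_\loc\times L^2_\loc\times L^2_\loc$. This regularity justifies the
integrations by parts in this section.

\begin{lemma}\label{cone}
If $u\in\cK_A$, then for all $t_1,t_2\in\R$, $y\in\R^d$ and $R>0$,
\begin{align}\label{energyineq}
\int_{|x-y|\leq R}e(t_1,x)\,dx\leq\int_{|x-y|\leq R+|t_2-t_1|}e(t_2,x)\,dx.
\end{align}
In particular, $E\in[0,\infty]$ is independent of time. Moreover,
\begin{align}\label{zoom}
\lim_{R\to\infty}R^{4-d}\int_{|x|\leq R}e(0,x)\,dx=0.
\end{align}
\end{lemma}

\begin{proof}
For \eqref{energyineq}, integrate $\partial_te=\operatorname{div}(u_t\nabla u)$
over a truncated light cone and use $|u_t\nabla u|\leq e$. Letting $R\to\infty$
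gives conservation of energy. For \eqref{zoom}, note that $e(0)\in L^{d/4}$ and
that, for any $\rho>0$,
\begin{align*}
\int_{|x|\leq R}e(0,x)\,dx\lesssim\int_{|x|\leq\rho}e(0,x)\,dx
+R^{d-4}\norm{e(0)}_{L^{d/4}(|x|>\rho)}.
\end{align*}
Divide by $R^{d-4}$, and let $R\to\infty$ and then $\rho\to\infty$.
\end{proof}

Combined with the estimate of Morawetz \cite{Morawetz}, this shows that the
potential energy decays on average.

\begin{lemma}\label{mean}
If $u\in\cK_A$ and $E<\infty$, then
$\frac1T\int_0^T\norm{u(t)}_4^4\,dt\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
For $a\in C_c^\infty(\R^d)$, multiplying the equation by
$\nabla a\cdot\nabla u+\frac12u\Delta a$ gives
\begin{multline*}
\int_0^T\!\!\int\Big(\nabla^2a(\nabla u,\nabla u)-\tfrac14u^2\Delta^2a
+\tfrac14u^4\Delta a\Big)\,dx\,dt\\
=-\Big[\int u_t\big(\nabla a\cdot\nabla u+\tfrac12u\Delta a\big)\,dx\Big]_0^T.
\end{multline*}
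The identity extends to $a=\langle x\rangle=(1+|x|^2)^{1/2}$. Indeed, smooth
truncations of this weight satisfy $|\nabla^ka|\lesssim_k\langle x\rangle^{1-k}$
uniformly, and $\int u^2|x|^{-2}\,dx\lesssim E$ by Hardy's inequality, so
dominated convergence applies. For this weight $\nabla^2a\geq0$,
$\Delta^2a\leq0$ and $\Delta a\geq\langle x\rangle^{-1}$. Therefore
\begin{align*}
\int_0^\infty\!\!\int\frac{u^4}{\langle x\rangle}\,dx\,dt\lesssim E.
\end{align*}
By \eqref{energyineq} and conservation of energy, the energy in $|x|>R+t$ at
time $t\geq0$ is at most the energy in $|x|>R$ at time $0$. Thus
\begin{align*}
\frac1T\int_0^T\norm{u(t)}_4^4\,dt\leq
\int_0^T\!\!\int\frac{1+R+t}{T}\,\frac{u^4}{\langle x\rangle}\,dx\,dt
+4\int_{|x|>R}e(0,x)\,dx.
\end{align*}
The first term on the right tends to $0$ as $T\to\infty$ by dominated
convergence, and the second tends to $0$ as $R\to\infty$.
\end{proof}

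\section{Additional decay}\label{s:decay}

We need $u(t)\in L^q$ for an exponent slightly larger than $3$. Fix
\begin{align*}
q=\tfrac{31}{10},\qquad \alpha=\tfrac dq-1>0,\qquad \beta=1-\tfrac2q>\tfrac13.
\end{align*}
For $u\in\cK_A$, put $c_N=N^{-1}\norm{u_N}_{L^\infty(\R\times\R^d)}$. Then
$c_N\lesssim A$, and interpolation between $L^2$ and $L^\infty$ gives
\begin{align}\label{Lq}
\sup_t\norm{u_N(t)}_q\lesssim_AN^{-\alpha}c_N^\beta.
\end{align}

\begin{proposition}\label{decay}
There is $\eta_0=\eta_0(d,A)>0$ such that every $u\in\cK_A$ with
\begin{align}\label{small}
c_N\leq\eta_0\qquad\text{for all }N<1
\end{align}
satisfies $\sup_t\norm{u(t)}_q\lesssim_A1$.
\end{proposition}

The proposition rests on the following inequality, in which both terms on the
right are superlinear in the sequence $(c_M)$.

\begin{lemma}
For $u\in\cK_A$ and every $N$,
\begin{align}\label{recurrence}
c_N\lesssim_A\sup_{M\leq N}c_M^{2-\frac4d}
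+\bigg(\sum_{M>N/16}\Big(\frac NM\Big)^\alpha c_M^\beta\bigg)^3.
\end{align}
\end{lemma}

\begin{proof}
If $1\leq r\leq2$ and $\mu(r)>1$, then Bernstein's inequality and
\eqref{dispersive} give
\begin{align*}
\int_t^\infty\norm{e^{i(s-t)|\nabla|}|\nabla|^{-1}P_NG(s)}_\infty\,ds
\lesssim N^{\frac dr-2}\sup_s\norm{G(s)}_r.
\end{align*}
Insert the decomposition of Lemma \ref{cube} into \eqref{reduced}, and use this
estimate with $r=q/3$ for $G_1$ and with $r=r_0$ for $G_2$. Since
$\frac{3d}q-3=3\alpha$ and $\frac d{r_0}-3=s_c$, we obtain
\begin{align*}
c_N\lesssim N^{3\alpha}\sup_t\norm{P_{>N/16}u(t)}_q^3
+A\sup_t\norm{P_{\leq N/16}u(t)}_d^2.
\end{align*}
Estimate the first term by \eqref{Lq} and the second by the first inequality in
\eqref{refined}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
As $\beta>\frac13$, we may fix $\kappa$ with $\alpha/\beta<\kappa<3\alpha$. For
$\epsilon>0$, let
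\begin{align*}
\omega_N=N^\kappa+\epsilon,\qquad K=\sup_Nc_N/\omega_N<\infty.
\end{align*}
If $N\geq1$, then $c_N\lesssim_A\omega_N$. Suppose that $N<1$. By
\eqref{small}, the first term on the right of \eqref{recurrence} is at most
$\eta_0^{1-4/d}K\omega_N$. In the sum, the terms with $M\geq1$ contribute
$O_A(N^\alpha)$, and $N^{3\alpha}\leq\omega_N$. For $N/16<M<1$ we have
$\omega_M\lesssim(M/N)^\kappa\omega_N$, and so
\begin{align*}
c_M^\beta\leq\eta_0^{\beta-\frac13}(K\omega_M)^{\frac13}
\lesssim\eta_0^{\beta-\frac13}\Big(\frac MN\Big)^{\kappa/3}(K\omega_N)^{\frac13}.
\end{align*}
Since $\kappa/3<\alpha$, these terms contribute
$O\big(\eta_0^{\beta-1/3}(K\omega_N)^{1/3}\big)$. Altogether,
\begin{align*}
K\lesssim_A1+\big(\eta_0^{1-\frac4d}+\eta_0^{3\beta-1}\big)K.
\end{align*}
For $\eta_0$ small depending only on $d$ and $A$, this gives $K\lesssim_A1$
uniformly in $\epsilon$. Hence $c_N\lesssim_A\min\{1,N^\kappa\}$. Because
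$\beta\kappa>\alpha>0$, the bounds \eqref{Lq} are summable in $N$.
\end{proof}

\section{Solutions with small low frequencies}\label{s:small}

\begin{proposition}\label{smallzero}
If $u\in\cK_A$ satisfies \eqref{small}, then $u=0$.
\end{proposition}

\begin{proof}
Take $r=\frac{16}{15}$ and write $\mu=\mu(r)=\frac7{16}(d-1)$. Since $d\geq6$,
we have $\mu>2$. Put $g(t)=\norm{u(t)^3}_r$. As $q<3r<4<d$, Proposition
\ref{decay} and interpolation give, for some $\theta\in(0,1)$,
\begin{align}\label{g}
g(t)\lesssim_A\norm{u(t)}_4^{4\theta}\lesssim_A1.
\end{align}

Write $\norm{|\nabla|z_N(t)}_2^2$ as an inner product, and use the forward
formula in \eqref{reduced} for one factor and the backward formula for the
other, taking the two weak limits in succession. With \eqref{dispersive} and
\eqref{g} this gives
\begin{align*}
\norm{|\nabla|z_N(t)}_2^2
&\leq\int_t^\infty\!\!\int_{-\infty}^t
\big|\langle e^{i(s-s')|\nabla|}P_N(u(s)^3),P_N(u(s')^3)\rangle\big|\,ds'\,ds\\
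&\lesssim N^{\frac{7d}8}\int_t^\infty\!\!\int_{-\infty}^t
(1+N(s-s'))^{-\mu}g(s)g(s')\,ds'\,ds\\
&\lesssim_A\int_0^\infty k_N(\tau)g(t+\tau)\,d\tau,
\end{align*}
where $k_N(\tau)=N^{\frac{7d}8-1}(1+N\tau)^{1-\mu}$. Because $\mu>2$, we have
$\int_0^\infty k_N\lesssim N^{\frac{7d}8-2}$. The exponent is positive, so
$k_{\leq L}=\sum_{N\leq L}k_N$ belongs to $L^1(0,\infty)$ for every $L$.

For $N>L$ we use instead $\norm{|\nabla|z_N(t)}_2^2\lesssim A^2N^{4-d}$. By
H\"older's and Sobolev's inequalities,
$\norm{u}_4^4\lesssim\norm{u}_d^2\norm{\nabla u}_2^2$. Therefore, for all $t$
and $L$,
\begin{align}\label{E}
E\lesssim_A\sum_N\norm{|\nabla|z_N(t)}_2^2
\lesssim_AL^{4-d}+\int_0^\infty k_{\leq L}(\tau)g(t+\tau)\,d\tau.
\end{align}
In particular $E<\infty$. By Lemma \ref{mean}, \eqref{g} and Jensen's
inequality, $\frac1T\int_0^Tg(t+\tau)\,dt\to0$ as $T\to\infty$, for each
$\tau\geq0$. Average \eqref{E} over $t\in[0,T]$ and let $T\to\infty$. Dominated
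convergence gives $E\lesssim_AL^{4-d}$ for every $L$. Hence $E=0$ and $u=0$.
\end{proof}

\section{The cascade to low frequencies}\label{s:cascade}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Suppose that $u\in\cK_A$ is nonzero. After translating and rescaling, we may
assume that $|P_1u(0,0)|\geq\eta$ for some $\eta\in(0,\eta_0]$. Let
\begin{align*}
\cK'=\{v\in\cK_A:|P_1v(0,0)|\geq\eta\}.
\end{align*}
We claim that there is $R>0$ such that every $v\in\cK'$ satisfies
\begin{align}\label{step}
|P_Nv(t,x)|>\eta N\quad\text{for some }N\leq\tfrac12
\text{ and some }(t,x)\text{ with }|t|+|x|\leq R.
\end{align}
Otherwise, choose $v_n\in\cK'$ for which \eqref{step} fails with $R=n$. Lemma
\ref{compact} gives a limit $v\in\cK'$ with $|P_Nv(t,x)|\leq\eta N$ for all
$N<1$ and all $(t,x)$. Then $v=0$ by Proposition \ref{smallzero}, which is
impossible for an element of $\cK'$. This proves the claim.

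We now construct scales $\lambda_k\geq2^k$ and points $(t_k,x_k)$ such that
\begin{align*}
u^k(t,x):=\lambda_ku(t_k+\lambda_kt,\,x_k+\lambda_kx)\in\cK',\qquad
|t_k|+|x_k|\leq R\lambda_k.
\end{align*}
Start with $u^0=u$. Given $u^k$, take $N,t,x$ from \eqref{step} with $v=u^k$,
and set
\begin{align*}
\lambda_{k+1}=\lambda_k/N,\qquad(t_{k+1},x_{k+1})=(t_k,x_k)+\lambda_k(t,x).
\end{align*}
Then $P_1u^{k+1}(0,0)=N^{-1}P_Nu^k(t,x)$, so $u^{k+1}\in\cK'$. Also
$|t_{k+1}|+|x_{k+1}|\leq2R\lambda_k\leq R\lambda_{k+1}$, as required.

Let $e$ be the energy density of $u$. For each $\rho>0$, Lemma \ref{cone} gives
\begin{align*}
\int_{|x|\leq\rho}u^k(0,x)^4\,dx
&\leq4\lambda_k^{4-d}\int_{|x-x_k|\leq\rho\lambda_k}e(t_k,x)\,dx\\
&\leq4\lambda_k^{4-d}\int_{|x|\leq(\rho+R)\lambda_k}e(0,x)\,dx\longrightarrow0.
\end{align*}
The functions $u^k(0)$ are bounded in $L^d$, so they converge weakly to $0$ in
$L^d$. Thus $P_1u^k(0,0)\to0$, which contradicts $u^k\in\cK'$.
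\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgain} J. Bourgain, \emph{Global wellposedness of defocusing
critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math.
Soc. \textbf{12} (1999), 145--171.

\bibitem{Bulut} A. Bulut, \emph{Global well-posedness and scattering for the
defocusing energy-supercritical cubic nonlinear wave equation}, J. Funct. Anal.
\textbf{263} (2012), 1609--1660; arXiv:1006.4168.

\bibitem{Bulut5} A. Bulut, \emph{The defocusing energy-supercritical cubic
nonlinear wave equation in dimension five}, Trans. Amer. Math. Soc.
\textbf{367} (2015), 6017--6061.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
\emph{Global well-posedness and scattering for the energy-critical nonlinear
Schr\"odinger equation in $\R^3$}, Ann. of Math. \textbf{167} (2008), 767--865.

\bibitem{DKM} T. Duyckaerts, C. Kenig and F. Merle, \emph{Profiles for bounded
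solutions of dispersive equations, with applications to energy-critical wave
and Schr\"odinger equations}, Commun. Pure Appl. Anal. \textbf{14} (2015),
1275--1326.

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak,
\emph{$L_{3,\infty}$-solutions of the Navier--Stokes equations and backward
uniqueness}, Russian Math. Surveys \textbf{58} (2003), 211--250.

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, \emph{In\'egalit\'es de Sobolev
pr\'ecis\'ees}, S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1996--1997,
\'Ecole Polytechnique, Exp. IV.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Generalized Strichartz inequalities
for the wave equation}, J. Funct. Anal. \textbf{133} (1995), 50--68.

\bibitem{GO} L. Grafakos and S. Oh, \emph{The Kato--Ponce inequality}, Comm.
Partial Differential Equations \textbf{39} (2014), 1128--1157.

\bibitem{Hedberg} L. I. Hedberg, \emph{On certain convolution inequalities},
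Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{KM} C. Kenig and F. Merle, \emph{Nondispersive radial solutions to
energy supercritical non-linear wave equations, with applications}, Amer. J.
Math. \textbf{133} (2011), 1029--1065.

\bibitem{KVfoc} R. Killip and M. Visan, \emph{The focusing energy-critical
nonlinear Schr\"odinger equation in dimensions five and higher}, Amer. J. Math.
\textbf{132} (2010), 361--424.

\bibitem{KVnls} R. Killip and M. Visan, \emph{Energy-supercritical NLS: critical
$\dot H^s$-bounds imply scattering}, Comm. Partial Differential Equations
\textbf{35} (2010), 945--987.

\bibitem{KV3d} R. Killip and M. Visan, \emph{The defocusing energy-supercritical
nonlinear wave equation in three space dimensions}, Trans. Amer. Math. Soc.
\textbf{363} (2011), 3893--3934.

\bibitem{KVrad} R. Killip and M. Visan, \emph{The radial defocusing
energy-supercritical nonlinear wave equation in all space dimensions}, Proc.
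Amer. Math. Soc. \textbf{139} (2011), 1805--1817.

\bibitem{Morawetz} C. Morawetz, \emph{Time decay for the nonlinear Klein--Gordon
equation}, Proc. Roy. Soc. London Ser. A \textbf{306} (1968), 291--296.

\bibitem{SWZ} F. Shao, D. Wei and Z. Zhang, \emph{On blow-up for the
supercritical defocusing nonlinear scalar wave equation}, preprint (2026),
arXiv:2610.19757.

\bibitem{Strichartz} R. Strichartz, \emph{Restrictions of Fourier transforms to
quadratic surfaces and decay of solutions of wave equations}, Duke Math. J.
\textbf{44} (1977), 705--714.

\bibitem{TaoRadial} T. Tao, \emph{Global well-posedness and scattering for the
higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial
data}, New York J. Math. \textbf{11} (2005), 57--80.

\bibitem{TaoAttractor} T. Tao, \emph{A (concentration-)compact attractor for
high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ.
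\textbf{4} (2007), 1--53.

\bibitem{TVZ} T. Tao, M. Visan and X. Zhang, \emph{Minimal-mass blowup solutions
of the mass-critical NLS}, Forum Math. \textbf{20} (2008), 881--919.

\end{thebibliography}
\end{document}
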